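\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eo}{\textsf{EO}}
\newcommand{\csp}{\textsf{CSP}}
\newcommand{\hol}{\textsf{Holant}}
\newcommand{\su}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathscr{N}}

\title{A short proof of tractability for typical \#\eo\ problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article revisits the complexity of counting weighted Eulerian orientations (\#\eo). Meng, Wang and Xia proved that \#\eo\ is computable in polynomial time for rebalancing signatures of affine or product type. We prove their theorem in two elementary steps. First, the recursive definition of 0-rebalancing is equivalent to one inequality: on every nonempty set of support strings, at least as many variables are constantly 1 as are constantly 0. Second, this inequality lets each half-edge point to a half-edge whose value is no larger, and repeatedly removing a cycle of pointers turns the instance into a tractable \#\csp\ instance. The proof needs neither closure under gadgets nor linear programming. We also derive their two dichotomies, for pure signatures and for signatures of arity at most four.
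\end{abstract}

\section{Introduction}

Many counting problems in combinatorics and statistical physics ask for a sum of products of local weights. Two standard frameworks for such sums are $\#\csp$, where a variable may occur in any number of constraints, and $\hol$, where the variables are the edges of a graph. Counting weighted Eulerian orientations lies between them: it expresses every Boolean $\#\csp$ problem and is a special case of $\hol$ \cite{CFS}. Its tractable cases reappear in the recently announced classification of complex-valued Boolean $\hol$ problems \cite{LMW}, so it is useful to have simple explanations for them.

A \emph{signature} $f$ is a function from $\{0,1\}^{\Var(f)}$ to $\mathbb{C}$, where $\Var(f)$ is a finite set of variables. Its \emph{arity} is $|\Var(f)|$, and its \emph{support} $\su(f)$ is the set of strings on which it is nonzero. As usual, signature values are algebraic numbers, and a problem is specified by a fixed finite set $\F$ of signatures.

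\subsection{Counting weighted Eulerian orientations}

A signature of arity $2d$ is an \emph{$\eo$ signature} if all its support strings have Hamming weight $d$. Graphs may have loops and parallel edges. Each edge consists of two \emph{half-edges}, and $x'$ denotes the other half of the edge containing $x$.

\begin{definition}[$\#\eo$]
Let $\F$ be a set of $\eo$ signatures. An instance $\Omega$ of $\#\eo(\F)$ is a graph $(V,E)$ with a signature $f_v\in\F$ at each vertex $v$, whose variables are identified with the set $X_v$ of half-edges at $v$. Put $X=\bigcup_v X_v$. An \emph{orientation} is a map $\sigma:X\to\{0,1\}$ with $\sigma(x')=1-\sigma(x)$ for all $x$. The output is
\[
Z(\Omega)=\sum_{\text{orientations }\sigma}\ \prod_{v\in V}f_v(\sigma|_{X_v}).
\]
An orientation is \emph{effective} if its term in this sum is nonzero.
\end{definition}

Cai, Fu and Xia \cite{CFX} classified the case of one quaternary signature, which is the six-vertex model. Cai, Fu and Shao \cite{CFS} classified signature sets with arrow reversal symmetry. Further tractable classes without this symmetry were found by Meng, Wang and Xia \cite{MWX} and, independently for 0-1 weights, by Shao and Tang \cite{ST}.

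\subsection{Our results}

We give a new proof of the main algorithmic theorem of \cite{MWX}. Theorem~\ref{thm:reb} is its formal statement.

\begin{theorem}[\cite{MWX}]\label{thm:intro}
If the signatures in $\F$ are all 0-rebalancing or all 1-rebalancing, and they are all of affine type or all of product type, then $\#\eo(\F)$ is computable in polynomial time.
\end{theorem}

The proof occupies Section~\ref{sec:reb}. Its only outside ingredient is the standard algorithm for tractable Boolean $\#\csp$, with which the earlier proofs also end. It yields a non-recursive characterization of rebalancing signatures (Lemma~\ref{lem:count}); a closer description of this class was asked for in \cite[Section~7]{MWX}.

We then give short derivations of the other two theorems of \cite{MWX}, stated in full as Theorems~\ref{thm:pure} and~\ref{thm:four}.

\begin{theorem}[\cite{MWX}]
If the $\eo$ signatures in $\F$ are all pure-up, all pure-down, or all of arity at most four, then $\#\eo(\F)$ is computable in polynomial time or \#P-hard, according to an explicit criterion.
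\end{theorem}

More general results are now known. Meng, Wang and Xia \cite{MWX2} showed that every $\#\eo$ problem is in $\mathrm{FP}^{\mathrm{NP}}$ or is \#P-hard. Guan, Shao and Shi \cite{GSS} replaced the NP oracle by linear programming. Their algorithm gives a second proof of Theorem~\ref{thm:intro}. It also handles signatures that are not rebalancing, which we do not treat.

\subsection{Our methods}

All three proofs share a goal set in \cite{MWX}: pair the half-edges at each vertex so that every effective orientation gives opposite values to the members of each pair. They differ in how the pairs are found.

The original proof \cite[Section~6]{MWX} shows that rebalancing is preserved by tensor products and self-loops, and hence by gadgets. It deduces that the rest of the instance, seen from one vertex, is a rebalancing signature of the opposite kind. A cycle of implications between the vertex and this outside signature gives one pair. The recursive witnesses on both sides are then updated, and the process is repeated for every pair at every vertex.

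To use \cite{GSS}, one first checks that the signatures admit ternary XOR as a quasi-polymorphism. One then solves linear programs to find the support strings used by fractional solutions, proves that these strings form an affine space, and extracts a pairing from that space.

We keep from \cite{MWX} the idea that a cycle of implications certifies opposite pairs, and make two changes. The first is to replace the recursive witnesses by an inequality about subsets of the support. It remains true when strings are discarded, so there is no closure property to prove and no witness to update. The second is to look for the cycle in the whole graph, so no outside signature is needed. The cycle is then a closed trail and can be removed, as in the classical decomposition of an Eulerian graph into cycles.

\subsection{Organization}

Section~\ref{sec:pre} collects notation and known results, and Section~\ref{sec:res} states the three theorems precisely. They are proved in Sections~\ref{sec:reb}, \ref{sec:pure} and~\ref{sec:four}. Section~\ref{sec:con} concludes.

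\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notations}

We write $[\cdot]$ for the indicator of a condition. The signature $f^{x=a,y=b}$ is obtained from $f$ by fixing $x=a$ and $y=b$; its arity is smaller by two. The affine span of $\su(f)$ over $\mathbb{F}_2$ is $\Span(f)$, and the empty set counts as affine.

A \emph{partial pairing} of a set of variables is a collection of disjoint two-element subsets. It is a \emph{pairing} if it covers the set. A string $\alpha$ \emph{respects} a partial pairing $P$ if $\alpha_x\ne\alpha_y$ for all $\{x,y\}\in P$. We put
\[
f|_P=f\cdot\prod_{\{x,y\}\in P}[x\ne y],
\]
and call $f$ \emph{pairwise opposite} if $f=f|_P$ for some pairing $P$ of $\Var(f)$.

The class $\cA$ consists of the signatures $\lambda\cdot[\alpha\in L]\cdot\mathfrak{i}^{\ell_1(\alpha)+\dots+\ell_m(\alpha)}$. Here $\lambda\in\mathbb{C}$, $\mathfrak{i}^2=-1$, $L$ is an affine space over $\mathbb{F}_2$, and each $\ell_j$ is an affine function over $\mathbb{F}_2$ whose value is read as the integer 0 or 1. The class $\cP$ consists of the products of constants, unary signatures, and factors $[x=y]$ and $[x\ne y]$.

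Throughout, $\cC$ stands for $\cA$ or $\cP$. By these definitions, $\cC$ contains the constants, $[x=0]$, $[x=1]$ and $[x\ne y]$. It is closed under products, whether or not the factors share variables, and its members have affine support.

The \emph{dual} of a signature is obtained by exchanging 0 and 1 in its input. Duality preserves $\cC$. Dualizing all signatures of an instance preserves $Z(\Omega)$, because it amounts to reversing each orientation.

\subsection{Two known dichotomies}

An instance of $\#\csp(\F)$ is a product of signatures from $\F$, each applied to a tuple of Boolean variables. The output is the sum of this product over all assignments.

\begin{theorem}[{\cite[Theorem~3.1]{CLX}}]\label{thm:csp}
$\#\csp(\F)$ is computable in polynomial time if $\F\subseteq\cA$ or $\F\subseteq\cP$, and is \#P-hard otherwise.
\end{theorem}

The hardness part of the six-vertex dichotomy is needed only in Section~\ref{sec:four}.

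\begin{theorem}[\cite{CFX}]\label{thm:six}
Let $f\notin\cA\cup\cP$ be a quaternary $\eo$ signature whose support contains two complementary strings. Then $\#\eo(\{f\})$ is \#P-hard.
\end{theorem}

\section{Signature classes and detailed results}\label{sec:res}

The classes and theorems in this section are those of \cite[Section~3]{MWX}.

\subsection{Rebalancing signatures}

\begin{definition}\label{def:reb}
Every signature of arity 0 is \emph{0-rebalancing}. An $\eo$ signature $f$ of positive arity is \emph{0-rebalancing} if for each variable $x$ there is a variable $y\ne x$ such that no $\alpha\in\su(f)$ has $\alpha_x=\alpha_y=0$, and $f^{x=0,y=1}$ is 0-rebalancing. A signature is \emph{1-rebalancing} if its dual is 0-rebalancing.
\end{definition}

\begin{definition}
An $\eo$ signature $f$ belongs to $\eo^{\cC}$ if $f|_P\in\cC$ for every pairing $P$ of $\Var(f)$. Members of $\eo^{\cA}$ are of \emph{affine type}, and members of $\eo^{\cP}$ are of \emph{product type}.
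\end{definition}

\begin{theorem}\label{thm:reb}
Suppose that the signatures in $\F$ are all 0-rebalancing or all 1-rebalancing, and that $\F\subseteq\eo^{\cA}$ or $\F\subseteq\eo^{\cP}$. Then $\#\eo(\F)$ is computable in polynomial time.
\end{theorem}

\subsection{Pure signatures}

An $\eo$ signature $f$ of arity $2d$ is \emph{pure-up} if every string in $\Span(f)$ has weight at least $d$. It is \emph{pure-down} if its dual is pure-up.

\begin{theorem}\label{thm:pure}
Suppose that the signatures in $\F$ are all pure-up or all pure-down. Then $\#\eo(\F)$ is computable in polynomial time if $\F\subseteq\eo^{\cA}$ or $\F\subseteq\eo^{\cP}$, and is \#P-hard otherwise.
\end{theorem}

\subsection{Binary and quaternary signatures}

Let $\cN$ consist of the quaternary signatures whose support, in some order of the variables, is contained in $\{1100,1010,1001\}$. Let $\cN_{\cA}$ consist of those members of $\cN$ in which all ratios of nonzero values are powers of $\mathfrak{i}$. In \cite{MWX} these classes are written $\mathscr{M}\otimes\Delta_1$ and $\mathscr{M}_{\cA}\otimes\Delta_1$.

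\begin{theorem}\label{thm:four}
Let $\F$ be a set of $\eo$ signatures of arity at most four. Then $\#\eo(\F)$ is computable in polynomial time if $\F$ or its dual is contained in $\cP\cup\cN$ or in $\cA\cup\cN_{\cA}$, and is \#P-hard otherwise.
\end{theorem}

\section{Polynomial time algorithm for rebalancing signatures}\label{sec:reb}

This section contains the whole proof of Theorem~\ref{thm:reb}. For a nonempty set $T$ of strings and $b\in\{0,1\}$, let $c_b(T)$ be the number of variables that equal $b$ in every string of $T$.

\begin{lemma}\label{lem:count}
An $\eo$ signature $f$ is 0-rebalancing if and only if
\begin{equation}\label{eq:count}
c_1(T)\ge c_0(T)\qquad\text{for every nonempty }T\subseteq\su(f).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the arity; both conditions hold at arity 0. Note that the nonempty subsets of $\su(f^{x=0,y=1})$ are obtained from the nonempty subsets of $\su(f)$ on which $x=0$ and $y=1$ by deleting these two coordinates. The deletion does not change $c_1-c_0$.

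Let $f$ be 0-rebalancing. If $c_0(T)=0$, there is nothing to prove. Otherwise some variable $x$ is 0 throughout $T$, and the variable $y$ given by Definition~\ref{def:reb} is 1 throughout $T$. Delete both and apply the induction hypothesis to $f^{x=0,y=1}$.

Conversely, assume \eqref{eq:count}. Given $x$, let $T=\{\alpha\in\su(f):\alpha_x=0\}$. Some $y\ne x$ is 1 throughout $T$: this is vacuous if $T$ is empty, and follows from $c_1(T)\ge c_0(T)\ge1$ otherwise. The signature $f^{x=0,y=1}$ inherits \eqref{eq:count}, so it is 0-rebalancing by induction.
\end{proof}

The algorithm uses only the forward direction of this lemma.

\begin{lemma}\label{lem:pair}
Let $\F$ consist of 0-rebalancing signatures. Given an instance of $\#\eo(\F)$, one can in polynomial time either conclude that no orientation is effective, or find pairings $P_v$ of $X_v$, for all $v\in V$, that every effective orientation respects.
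\end{lemma}

\begin{proof}
We grow partial pairings $P_v$, initially empty. Let $U$ be the set of unpaired half-edges. We maintain two properties: every effective orientation respects every $P_v$, and $x\in U$ implies $x'\in U$. While $U\ne\emptyset$, perform the following round.

\smallskip
\emph{Choose pointers.} For each $v$ and each $x\in U\cap X_v$, let
\[
T_x=\{\alpha\in\su(f_v):\alpha\text{ respects }P_v\text{ and }\alpha_x=0\},
\]
and choose $\varphi(x)\in U\cap X_v$ that is 1 throughout $T_x$. If $T_x$ is empty, $x$ itself will do. If not, each pair of $P_v$ contributes equally to $c_0(T_x)$ and $c_1(T_x)$, while the unpaired variable $x$ contributes to $c_0(T_x)$. By \eqref{eq:count}, some unpaired variable contributes to $c_1(T_x)$, so the choice is possible.

In an effective orientation $\sigma$, if $\sigma(x)=0$ then $\sigma|_{X_v}\in T_x$, so $\sigma(\varphi(x))=1$ and $\sigma(\varphi(x)')=0$. Thus
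\begin{equation}\label{eq:mono}
\sigma(x)\ge\sigma(\varphi(x)')\qquad\text{for all }x\in U.
\end{equation}

\emph{Remove a cycle.} The map $x\mapsto\varphi(x)'$ sends the finite set $U$ to itself. Hence it has a cycle of distinct half-edges $x_1,\dots,x_k$, with $k\ge1$ and $\varphi(x_i)=x_{i+1}'$, indices taken modulo $k$. By \eqref{eq:mono}, every effective orientation satisfies
\[
\sigma(x_1)\ge\sigma(x_2)\ge\dots\ge\sigma(x_k)\ge\sigma(x_1),
\]
and so is constant on the cycle. If the cycle contains both halves of an edge, no orientation is effective, and we stop. Otherwise the $2k$ half-edges $x_i,x_i'$ are distinct, so the pairs $\{x_i,\varphi(x_i)\}=\{x_i,x_{i+1}'\}$ are disjoint. Each lies at a single vertex, and every effective orientation respects it because $\sigma(x_{i+1}')=1-\sigma(x_i)$. Add these pairs to the partial pairings. This removes $k$ whole edges from $U$ and preserves both properties.

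\smallskip
There are at most $|E|$ rounds, and each takes $O(|E|)$ steps since $\F$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reb}]
By duality, assume that the signatures are 0-rebalancing, and let $\F\subseteq\eo^{\cC}$. Apply Lemma~\ref{lem:pair}. If it reports that no orientation is effective, output 0. Otherwise, replacing each $f_v$ by $f_v|_{P_v}$ changes no term of $Z(\Omega)$, so
\[
Z(\Omega)=\sum_{\sigma\in\{0,1\}^X}\ \prod_{\{x,x'\}\in E}[\sigma(x)\ne\sigma(x')]\ \prod_{v\in V}f_v|_{P_v}(\sigma|_{X_v}).
\]
All factors come from a fixed finite subset of $\cC$. Theorem~\ref{thm:csp} evaluates this sum in polynomial time.
\end{proof}

\begin{example}
Lemma~\ref{lem:count} also makes it easy to test the signatures $f_{40}$ and $f_{56}$ of \cite{MWX}. Each has five support strings, which we write as the rows of a matrix. For $f_{40}$, the columns are three copies of every vector of weight 2 and two copies of every vector of weight 4. For sets of $1,\dots,5$ rows, $(c_1,c_0)$ equals $(20,20)$, $(9,9)$, $(4,3)$, $(2,0)$, $(0,0)$, so $f_{40}$ is 0-rebalancing. For $f_{56}$, the multiplicities are four and three, and there is one zero column. Five rows give $(c_1,c_0)=(0,1)$ and four rows give $(3,1)$, so $f_{56}$ is neither 0-rebalancing nor 1-rebalancing.
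\end{example}

\section{The dichotomy for pure signatures}\label{sec:pure}

We turn to Theorem~\ref{thm:pure}. By duality, it suffices to treat pure-up signatures.

We use an averaging argument from \cite[Section~5]{MWX}, credited there to Yicheng Pan. Let $T\subseteq\{0,1\}^{2d}$ be nonempty, with affine span $L$. A variable that is constant on $T$ is constant on $L$. Any other variable is a nonconstant affine function on $L$, so it equals 1 on exactly half of $L$. Therefore
\begin{equation}\label{eq:avg}
\text{the average weight of the strings in }L\text{ is }\ d+\tfrac12\bigl(c_1(T)-c_0(T)\bigr).
\end{equation}

\begin{proof}[Proof of tractability]
Let $f$ be pure-up and $\emptyset\ne T\subseteq\su(f)$. Then $L\subseteq\Span(f)$, so the average in \eqref{eq:avg} is at least $d$. By Lemma~\ref{lem:count}, $f$ is 0-rebalancing, and Theorem~\ref{thm:reb} applies.
\end{proof}

For hardness we follow the self-loop reduction of \cite{MWX}. It relies on the next lemma, which is \cite[Lemma~5.7]{CFS}. The proof by characters also appears in \cite{Xia}.

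\begin{lemma}\label{lem:affine}
If all strings of an affine space $L\subseteq\{0,1\}^{2d}$ have weight $d$, then they respect a common pairing.
\end{lemma}

\begin{proof}
Assume $L\ne\emptyset$ and identify it affinely with $\mathbb{F}_2^r$. Each of the $2d$ functions $\alpha\mapsto(-1)^{\alpha_x}$ is a character or the negative of one, and their sum is zero. Distinct characters are linearly independent, so each occurs equally often with the two signs. Pair its positive occurrences with its negative ones.
\end{proof}

Joining two variables $x,y$ of $f$ by a self-loop gives the signature $f^{x=0,y=1}+f^{x=1,y=0}$.

\begin{lemma}\label{lem:loop}
From a pure-up signature $f\notin\eo^{\cC}$, one can obtain a pairwise opposite signature $h\notin\cC$ by adding zero or more self-loops.
\end{lemma}

\begin{proof}
We use induction on the arity $2d$. Choose a pairing $P$ with $f|_P\notin\cC$. Then $f\notin\cC$, and in particular $f$ is nonzero and $d\ge1$.

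Suppose first that $c_1(\su(f))=0$. By \eqref{eq:avg}, the average weight on $\Span(f)$ is at most $d$. As $f$ is pure-up, every string of $\Span(f)$ has weight exactly $d$. By Lemma~\ref{lem:affine}, we may take $h=f$.

Otherwise some $x$ is 1 throughout $\su(f)$. Let $y$ be its partner in $P$, and let $Q=P\setminus\{\{x,y\}\}$. A self-loop on $x,y$ gives $g=f^{x=1,y=0}$. This signature is pure-up, since extending a string of $\Span(g)$ by $x=1,y=0$ gives a string of $\Span(f)$. Moreover $f|_P=[x=1]\,[y=0]\cdot g|_Q$, so $g|_Q\notin\cC$. Apply the induction hypothesis to $g$.
\end{proof}

\begin{proof}[Proof of hardness]
Suppose $\F\not\subseteq\eo^{\cA}$ and $\F\not\subseteq\eo^{\cP}$. Lemma~\ref{lem:loop} gives pairwise opposite signatures $h_1\notin\cA$ and $h_2\notin\cP$ such that $\#\eo(\{h_1,h_2\})$ reduces to $\#\eo(\F)$. Write
\[
h_j=g_j(x_1,\dots,x_{k_j})\prod_{i=1}^{k_j}[x_i\ne y_i].
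\]
Then $g_1\notin\cA$ and $g_2\notin\cP$, so $\#\csp(\{g_1,g_2\})$ is \#P-hard by Theorem~\ref{thm:csp}.

This problem reduces to $\#\eo(\{h_1,h_2\})$ by the construction of \cite{CFX,CFS}. Discard unused variables, each of which contributes a factor 2. Replace each constraint $g_j$ by a vertex carrying $h_j$, so that each occurrence of a variable has its own pair of half-edges $(x_i,y_i)$. Order the occurrences of each variable cyclically, and join the $y$-half of each to the $x$-half of the next. An orientation respects all these pairs exactly when the $x$-halves belonging to each variable agree. Such orientations correspond bijectively to the assignments of the $\#\csp$ instance and have the same weights. All other orientations have weight zero.
\end{proof}

\section{The dichotomy for binary and quaternary signatures}\label{sec:four}

We deduce Theorem~\ref{thm:four} from Theorem~\ref{thm:pure}, after identifying the types of the relevant signatures.

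\begin{lemma}\label{lem:types}
An $\eo$ signature in $\cA\cup\cP$ is pure-up, and it lies in $\eo^{\cC}$ if and only if it lies in $\cC$. A signature in $\cN$ is pure-up and lies in $\eo^{\cP}$, and it lies in $\eo^{\cA}$ if and only if it lies in $\cN_{\cA}$.
\end{lemma}

\begin{proof}
An $\eo$ signature $f\in\cA\cup\cP$ has affine support, so it is pure-up. By Lemma~\ref{lem:affine}, $f=f|_P$ for some pairing $P$. Hence $f\in\eo^{\cC}$ implies $f\in\cC$, and the converse holds by closure under products.

For $f\in\cN$, the span lies in $\{1100,1010,1001,1111\}$, so $f$ is pure-up. Each of the three pairings excludes exactly one of $1100,1010,1001$, a different one in each case. The resulting restriction has the form $[x=1]\,[y=0]\,[z\ne w]\,u(z)$, where the unary signature $u$ takes the values $a,b$ of $f$ on the two remaining strings. This restriction is always in $\cP$. It is in $\cA$ exactly when $ab=0$ or $a/b$ is a power of $\mathfrak{i}$.
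\end{proof}

\begin{proof}[Proof of tractability]
Combine Lemma~\ref{lem:types} with Theorem~\ref{thm:pure} and duality.
\end{proof}

\begin{proof}[Proof of hardness]
A signature with at most two support strings is in $\cP$: pin its constant variables, and tie the others by $=$ or $\ne$ to one variable carrying a unary weight. So every $f\in\F\setminus(\cA\cup\cP)$ is quaternary and has at least three support strings. By Theorem~\ref{thm:six}, we may assume that no two of them are complementary. Viewed as edges of $K_4$, they pairwise intersect, so they form a star or a triangle. Up to the order of the variables, $\su(f)$ is therefore $\{1100,1010,1001\}$ or $\{0011,0101,0110\}$.

If both forms occur, we use the gadget of \cite[Section~4.3]{MWX}. Take one signature of each form, join their first variables by an edge, and join their second variables by another. The resulting quaternary signature has support $\{0011,0101,0110,1001,1010\}$, each value being a single nonzero product. A set of five strings is not affine, and this one contains complementary strings. By Theorem~\ref{thm:six}, $\#\eo(\F)$ is \#P-hard.

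Otherwise, up to duality, $\F\subseteq\cA\cup\cP\cup\cN$, so $\F$ is pure-up. By Theorem~\ref{thm:pure}, the problem is \#P-hard unless $\F\subseteq\eo^{\cP}$ or $\F\subseteq\eo^{\cA}$. By Lemma~\ref{lem:types}, these exceptions give $\F\subseteq\cP\cup\cN$ and $\F\subseteq\cA\cup\cN_{\cA}$, respectively.
\end{proof}

\section{Conclusion}\label{sec:con}

The rebalancing theorem follows from one inequality and the fact that a map of a finite set to itself has a cycle. The algorithm splits the graph into closed trails, each of which an effective orientation must follow in one of its two directions. The type condition makes the sum over these directions tractable.

The pointers in Lemma~\ref{lem:pair} need not exist without inequality \eqref{eq:count}. For instance, the variable of $f_{56}$ that is constantly 0 has nothing to point to. We do not know whether an equally short argument covers the larger class treated in \cite{GSS}.

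\end{document}
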